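# A short proof of the second-order Main Gap theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hyttinen, Kangas and Väänänen proved that, for suitable $\kappa$, all models of size $\kappa$ of a countable complete theory are characterizable in $L^2_{\kappa\omega}$ exactly when the theory is classifiable and shallow. Their proof formalizes Shelah's notion of a decomposition inside the logic. We give a short proof in which no stability-theoretic notion is formalized. The characterizing sentence lists the first-order types of an expansion of the model, specifies some cardinalities, and asserts minimality.

## 1. Introduction

Throughout, $T$ is a complete first-order theory with infinite models, in a countable vocabulary $\tau$. It is *classifiable* if it is superstable and has neither DOP nor OTOP.

For regular $\kappa$, the logic $L^2_{\kappa\omega}$ is full second-order logic with conjunctions and disjunctions of fewer than $\kappa$ formulas, having finitely many free variables in all. A structure $M$ is *characterizable* in a logic if the models of some sentence of that logic are exactly the structures isomorphic to $M$.

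**Theorem 1** (Hyttinen–Kangas–Väänänen [2, Theorem 3.3]). *Let $\kappa=\aleph_\alpha$ be regular, with $\beth_{\omega_1}(|\alpha|+\aleph_0)\le\kappa$ and $2^\lambda<2^\kappa$ for all $\lambda<\kappa$. Every model of $T$ of size $\kappa$ is characterizable in $L^2_{\kappa\omega}$ if and only if $T$ is classifiable and shallow.*

The "only if" direction is a short counting argument. The substance is the "if" direction, which we prove in the following form, with no hypothesis on the cardinal.

**Theorem 2.** *If $T$ is classifiable and shallow and $M\models T$ has size $\aleph_\alpha$, then $M$ is characterizable in $L^2_{\mu^+\omega}$ for some infinite $\mu<\beth_{\omega_1}(|\alpha|+\aleph_0)$.*

### The previous proof

The proof in [2] is the only one I know of. Väänänen's 2025 survey [6] states the theorem and refers to [2].

That proof writes a sentence saying "this structure has a decomposition isomorphic to the given one". A decomposition is defined there by seven conditions. Formulas are therefore needed for orthogonality, almost orthogonality, regularity, independence, maximality of independent sets, and a relation $\subseteq^a$ defined through strong types. They are obtained by enumerating all models of size continuum and the types over them. Further formulas, built by recursion on rank, describe the tree. Finally, Shelah's structure theory is applied to an arbitrary model of the sentence.

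### What is new

The sentence need not say that its tree is a decomposition. We expand $M$ by one coloured tree and say only three things:

1. Every finite tuple has a first-order type that occurs in this expansion.
2. Every node has the right number of children of each colour.
3. The model is minimal over the tree.

This removes all the stability-theoretic formulas, the enumeration of models, and the rank-recursive formulas. Once the tree is chosen, forking is used just once, in Lemma 4, which concerns $M$ alone. No stability theory is applied to the other models of the sentence.

The remaining ingredients are old. The count of labelled trees is Shelah's [4], and Lemma 4 is the usual uniqueness of independent amalgams. Infinitary definitions of ordinals are standard (see [3]) and are also used in [2]. The counting argument for "only if" is that of [2].

## 2. Quoted results

We use stationarity of types over models in a stable theory, and the two classical first-order theorems from which [2] also starts. We use no lemma of [2], and no theorem on characterizing models in an infinitary logic.

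**Fact A** (Shelah [4]; see [1, Theorems 2.1 and 2.5(1)]). *Unless $T$ is classifiable and shallow, it has $2^\kappa$ non-isomorphic models of each uncountable size $\kappa$.*

A *tree* is a nonempty set of finite sequences closed under initial segments, or a copy of one. A *subtree* is a nonempty subset closed under initial segments. A node $t$ other than the root is a *child* of its immediate predecessor $t^-$. In a tree without infinite branches, the *rank* of a node is
$$\operatorname{rk}(t)=\sup\{\operatorname{rk}(u)+1 : u\text{ is a child of }t\}.$$

A model $M$ is *prime* over $A\subseteq M$ if every elementary map from $A$ into a model of $T$ extends to an elementary embedding of $M$. It is *minimal* over $A$ if no proper elementary submodel of $M$ contains $A$.

**Fact B** (Shelah [4], Shelah–Buechler [5]; see [1, Theorems 2.3 and 2.5(2)]). *Let $T$ be classifiable and shallow, and let $M\models T$. There are a tree $I$ and countable models $M_t\preccurlyeq M$, for $t\in I$, such that:*

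- *(i) $I$ has no infinite branch, and its root has countable rank;*
- *(ii) for $t$ other than the root, $M_{t^-}\subsetneq M_t$, and $M_t$ is independent over $M_{t^-}$ from $\bigcup\{M_s : s\not\supseteq t\}$;*
- *(iii) $M$ is prime and minimal over $\bigcup_{t\in I}M_t$.*

By (ii), the sets $M_t\setminus M_{t^-}$ are nonempty and pairwise disjoint. Hence $|I|\le|M|$.

## 3. A lemma about the logic

**Lemma 3.** *Let $\mu$ be an infinite cardinal.*

*(a) If $|\alpha|\le\mu$, then for every cardinal $\nu\le\aleph_\alpha$ some formula of $L^2_{\mu^+\omega}$ expresses $|X|=\nu$ in all structures.*

*(b) Let $M^*$ expand a $\tau$-structure $M$ by at most $\min(\mu,|M|)$ unary and binary relations. Suppose $M^*\models\psi$, where $\psi\in L^2_{\mu^+\omega}$, and the $\tau$-reduct of every model of $\psi$ is isomorphic to $M$. Then $M$ is characterizable in $L^2_{\mu^+\omega}$.*

*Proof.* (a) The relation $|Y|<|X|$ is second-order definable. Define recursively
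$$C_\nu(X):=\forall Y\Big(|Y|<|X|\leftrightarrow\bigvee_{\nu'<\nu}C_{\nu'}(Y)\Big),$$
where $\nu'$ ranges over cardinals, finite ones included. There are at most $\mu$ disjuncts, and by induction the disjunction says $|Y|<\nu$. So $C_\nu(X)$ holds if $|X|=\nu$. Otherwise it is refuted by $Y=X$ or by a subset of $X$ of size $\nu$.

(b) Similarly, the formula
$$o_\xi(z):=\forall y\Big(y<z\leftrightarrow\bigvee_{\eta<\xi}o_\eta(y)\Big)$$
defines the $\xi$-th element of a well-order $<$. List the new relations as $R_\xi$, for $\xi<\lambda\le\min(\mu,|M|)$. We may take them all to be binary. Obtain $\psi'$ from $\psi$ by replacing each $R_\xi(x,y)$ with $\exists z\,(o_\xi(z)\wedge S(z,x,y))$, where $S$ is a new ternary relation variable.

The $\tau$-sentence $\exists{<}\,\exists S\,\psi'$ holds in $M$: well-order $M$, and let the section of $S$ at the $\xi$-th element be $R_\xi$. Conversely, any witnesses $<$ and $S$ in a structure $N$ define an expansion of $N$ satisfying $\psi$, whether or not $<$ is a well-order. So $N\cong M$. ∎

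## 4. Proof of Theorem 2

Take $(M_t)_{t\in I}$ from Fact B, and enumerate each $M_t$ arbitrarily as $a_t=(a_t^n)_{n<\omega}$. Put $\sigma=|\alpha|+\aleph_0$. This is the number of cardinals $\le\aleph_\alpha$.

### Colouring the tree

The *label* of $t$ is $\ell(t)=\operatorname{tp}(a_t,a_{t^-})$, and the root gets a dummy label. There are at most $2^{\aleph_0}$ labels.

By recursion on rank, define the *colour* of $t$ to be the pair $(\ell(t),m_t)$. Here $m_t$ assigns to each colour occurring among the children of $t$ the number of children of that colour. Let $K$ be the set of colours of nodes of $I$. For $c,d\in K$, all nodes of colour $c$ have the same number $m(c,d)\le\aleph_\alpha$ of children of colour $d$.

Let $K_\beta$ be the set of colours of nodes of rank less than $\beta$. Then $K_0=\emptyset$, we take unions at limits, and
$$|K_{\beta+1}|\le 2^{\sigma}\cdot\sigma^{|K_\beta|}.$$
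By induction, $|K_\beta|\le\beth_\beta(\sigma)$ for countable $\beta$. If $\rho<\omega_1$ is the rank of the root, then $K=K_{\rho+1}$, so
$$\mu:=2^{|K|+\sigma}\le\beth_{\rho+2}(\sigma)<\beth_{\omega_1}(\sigma).$$

**Lemma 4.** *Let $J$ be a finite subtree of $I$, and let $g:J\to I$ be an injection preserving the root, the child relation and colours. Then $(a_t)_{t\in J}$ and $(a_{g(t)})_{t\in J}$ have the same type.*

*Proof.* We use induction on $|J|$. If $J$ consists of the root, then $g$ is the identity. Otherwise let $t$ be a maximal node of $J$, and put $J_0=J\setminus\{t\}$ and $u=g(t)$.

By induction, some automorphism $\pi$ of the monster model sends $a_s$ to $a_{g(s)}$ for all $s\in J_0$. In particular $\pi(a_{t^-})=a_{u^-}$. Since $\ell(t)=\ell(u)$, the tuples $\pi(a_t)$ and $a_u$ have the same type over $M_{u^-}$.

The sets $J_0$ and $g(J_0)$ are subtrees omitting $t$ and $u$ respectively. So by (ii), both $\pi(a_t)$ and $a_u$ are independent over $M_{u^-}$ from $B=\bigcup_{s\in J_0}M_{g(s)}$. By stationarity they have the same type over $B$, as required. ∎

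### The sentence

Since $|I|\le|M|$, we may identify $I$ with a subset of $M$. Expand $M$ to $M^*$ by the following relations:

- the set $I$, and the relation $E(x,y)$ meaning "$y$ is a child of $x$";
- for each $c\in K$, the set $P_c$ of nodes of colour $c$;
- for each $n<\omega$, the relation $A_n=\{(t,a_t^n):t\in I\}$.

There are $|K|+\aleph_0\le\min(\mu,|M|)$ new relations. Let $D_k$ be the set of complete first-order $k$-types over $\emptyset$ realized in $M^*$. Then $|D_k|\le2^{|K|+\aleph_0}\le\mu$.

Let $\psi$ be the conjunction of three sentences.

**(1) Types.**
$$\bigwedge_{1\le k<\omega}\forall x_1\dots\forall x_k\ \bigvee_{q\in D_k}\ \bigwedge_{\varphi\in q}\varphi(x_1,\dots,x_k).$$

**(2) Numbers of children.**
$$\bigwedge_{c,d\in K}\forall x\,\Big(P_c(x)\to\big|\{y:E(x,y)\wedge P_d(y)\}\big|=m(c,d)\Big).$$

**(3) Minimality.**
$$\forall X\Big(\Big[\mathrm{El}(X)\wedge\bigwedge_{n<\omega}\forall x\,\forall y\,\big(A_n(x,y)\to y\in X\big)\Big]\to\forall y\ y\in X\Big).$$

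Here $\mathrm{El}(X)$ is the Tarski–Vaught test for $X$ to be an elementary $\tau$-submodel. That is, it is the conjunction, over first-order $\tau$-formulas $\varphi$, of
$$\forall\bar x\in X\,\big(\exists y\,\varphi(y,\bar x)\to\exists y\in X\,\varphi(y,\bar x)\big).$$

By Lemma 3(a), $\psi$ can be written in $L^2_{\mu^+\omega}$. The structure $M^*$ satisfies (1) and (2) by definition, and (3) by (iii).

### The sentence determines $M$

Let $N^*\models\psi$, and let $N$ be its $\tau$-reduct. By Lemma 3(b), it suffices to show $N\cong M$.

*The trees are isomorphic.* Let $I'$ be the interpretation of $I$ in $N^*$. By (1), $N^*\equiv M^*$. Hence $N\models T$, and each $A_n$ is the graph of a function $u\mapsto b_u^n$ on $I'$. Write $b_u=(b_u^n)_{n<\omega}$. Likewise, $E$ is a relation on $I'$ under which exactly one element, the root, has no parent, and every other element has exactly one. The roots of $I$ and $I'$ have the same colour.

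By (1) again, each element of $I'$ has the type of a node of $I$. So it has exactly one colour and lies finitely many steps above the root. Thus $I'$ is a coloured tree.

Define $F:I\to I'$ level by level, sending root to root. Suppose $F(t)$ is defined and has the colour of $t$. By (2), there is a colour-preserving bijection from the children of $t$ onto the children of $F(t)$, and we extend $F$ by it. The result is an isomorphism of coloured trees.

*The map $a_t^n\mapsto b_{F(t)}^n$ is elementary.* Let $J$ be a finite subtree of $I$. By (1), the tuple $(F(t))_{t\in J}$ has the same type in $N^*$ as some tuple $(g(t))_{t\in J}$ has in $M^*$. In particular, $g$ is an injection of $J$ into $I$ preserving the root, the child relation and colours. For $\tau$-types we obtain
$$\operatorname{tp}^N\big((b_{F(t)})_{t\in J}\big)=\operatorname{tp}^M\big((a_{g(t)})_{t\in J}\big)=\operatorname{tp}^M\big((a_t)_{t\in J}\big).$$
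The first equality holds because the relations $A_n$ define these tuples from the nodes. The second is Lemma 4.

Every finite subset of $I$ lies in a finite subtree. So $a_t^n\mapsto b_{F(t)}^n$ is a well-defined elementary map from $\bigcup_tM_t$ into $N$.

*It extends to an isomorphism.* Since $M$ is prime over $\bigcup_tM_t$, the map extends to an elementary embedding of $M$ into $N$. Since $F$ is onto $I'$, the image is an elementary submodel containing every $b_u^n$. By (3), the image is all of $N$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

Suppose $T$ is classifiable and shallow. By Theorem 2, each model of size $\kappa$ is characterizable in some $L^2_{\mu^+\omega}$ with $\mu^+\le\kappa$, and hence in $L^2_{\kappa\omega}$.

Suppose it is not. Since $\kappa$ is regular, each sentence of $L^2_{\kappa\omega}$ has a syntax tree of size less than $\kappa$. For infinite $\lambda$, there are at most $2^\lambda$ sentences of size $\le\lambda$ in the vocabulary $\tau$, up to renaming variables. So there are at most $\sum_{\lambda<\kappa}2^\lambda$ sentences in all. Each term is less than $2^\kappa$, and $\operatorname{cf}(2^\kappa)>\kappa$, so the sum is less than $2^\kappa$. By Fact A, some model of size $\kappa$ is not characterizable. ∎

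The same argument gives a version needing neither regularity nor the hypothesis $2^\lambda<2^\kappa$.

**Corollary 5.** *Let $\kappa=\aleph_\alpha\ge\theta$, where $\theta=\beth_{\omega_1}(|\alpha|+\aleph_0)$. Then $T$ is classifiable and shallow if and only if every model of $T$ of size $\kappa$ is characterizable in $\bigcup_{\aleph_0\le\mu<\theta}L^2_{\mu^+\omega}$.*

*Proof.* Apply Theorem 2 and Fact A, noting that there are at most $\sum_{\mu<\theta}2^\mu=\theta<2^\kappa$ such sentences. ∎

## 6. Two remarks on conventions

**Size of the submodels.** The decomposition quoted in [2] has $|M_t|\le2^{\aleph_0}$. Countability in Fact B is only a convenience. For such larger pieces, and $|M|\ge2^{\aleph_0}$ as in Theorem 1, let $n$ range over $2^{\aleph_0}$ and take $\sigma=|\alpha|+2^{\aleph_0}$. There are then at most $2^\sigma$ labels, and both the argument and the value of $\beth_{\omega_1}(\sigma)$ are unchanged.

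**Variables.** The definition in [2] asks that only finitely many variables occur in an infinite conjunction. We have read this as *free* variables, as the proof in [2] does. The result also holds if bound variables are counted.

Our sentence needs only finitely many second-order variables, since $X$ and $Y$ can alternate in $C_\nu$. For individual variables, quantify existentially over unary functions $h,p$ such that $z\mapsto(h(z),p(z))$ maps onto the square of the universe. Every finite tuple then has the form $(h(p^i(z)))_{i<k}$. Translate each formula $\varphi(x_0,\dots,x_{k-1})$ into a formula $\widehat\varphi(z)$ as follows:

- In atomic formulas, substitute $h(p^i(z))$ for $x_i$.
- Leave connectives and second-order quantifiers unchanged.
- Send $\exists y\,\chi(y,\bar x)$ to $\exists w\,(p(w)=z\wedge\widehat\chi(w))$, and treat $\forall y$ dually.

Alternating $z$ and $w$, every infinite conjunction now uses only two individual variables.
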